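\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rist}{Rist}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\epsilon}{\varepsilon}

\title{Maximal subgroups of the Hanoi towers group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hanoi towers group is the branch group, acting on the ternary rooted tree, that models the Tower of Hanoi puzzle on three pegs. We prove that all its maximal subgroups have finite index, which answers a question of Garciarena and Petschick. We obtain the same conclusion for the iterated monodromy group of $z^2+\mathrm{i}$. We also show that a finitely generated branch group of bounded automata whose closure is a pro-$p$ group has only countably many maximal subgroups.
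\end{abstract}

\maketitle

\section{Introduction}

Groups acting on rooted trees supply many of the standard examples in the theory of infinite groups, and the branch groups are the best understood among them. A basic question about any finitely generated group is whether it acts primitively on an infinite set, that is, whether it has a maximal subgroup of infinite index. For linear groups, Margulis and Soifer~\cite{MS} showed that this happens exactly when the group is not virtually soluble. No comparable criterion is known for branch groups.

Pervova~\cite{Per00,Per05} proved that the torsion Grigorchuk groups and the torsion GGS-groups have maximal subgroups only of finite index, and this was extended to torsion multi-edge spinal groups and their generalisations in~\cite{AKT,KT}. Francoeur~\cite{Fra} carried her method over to weakly branch groups and applied it to the Basilica group. The non-torsion GGS-groups were then treated by Francoeur and Thillaisundaram~\cite{FT}, the generalised Basilica groups by Rajeev and Thillaisundaram~\cite{RT24}, and a large class of constant spinal groups by Garciarena and Petschick~\cite{GP}. In the other direction, finitely generated branch groups with maximal subgroups of infinite index were found by Bondarenko~\cite{Bon}, by Francoeur and Garrido~\cite{FG}, and more recently in~\cite{GP,RT26}.

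In all the positive results above, the permutation that a group element induces on the children of a vertex is trivial or has no fixed point. Garciarena and Petschick \cite[Sec.~2]{GP} asked whether there is a finitely generated branch group with all maximal subgroups of finite index in which, at every vertex, some element induces a non-trivial permutation with a fixed point. The best-known branch group with such permutations is the \emph{Hanoi towers group}~$\cH$ of Grigorchuk and \v{S}uni\'c~\cite{GS06}. It acts on the ternary tree and is generated by
\[
a_0=(a_0,1,1)(1\;2),\qquad a_1=(1,a_1,1)(0\;2),\qquad a_2=(1,1,a_2)(0\;1).
\]
It is not torsion, it is not just infinite, and it does not have the congruence subgroup property~\cite{BSZ}. We answer the question affirmatively by means of this group.

\begin{theorem}\label{thm:hanoi}
Every maximal subgroup of the Hanoi towers group is of finite index.
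\end{theorem}

The main step is a description of the deep projections of all finitely generated subgroups; see Section~2 for the terminology.

\begin{theorem}\label{thm:projections}
Let $K$ be a finitely generated subgroup of~$\cH$. For all sufficiently long words~$v$, the projection $K_v$ satisfies one of the following.
\begin{enumerate}
\item[(a)] It is conjugate in $\cH$ to $\langle a_j\rangle$ for some~$j$, or to $\langle (a_0a_1a_2)^m\rangle$ for some $m\ge0$.
\item[(b)] It is spherically transitive and generated by at most two elements.
\item[(c)] It is spherically transitive and of index at most~$4$ in~$\cH$.
\end{enumerate}
\end{theorem}

Our method also applies to the iterated monodromy group $\cI$ of the polynomial $z^2+\mathrm{i}$. This is the group acting on the binary tree with generators
\[
a=(1,1)(0\;1),\qquad b=(a,c),\qquad c=(b,1);
\]
see~\cite{BP,GSS,Radi}.

\begin{theorem}\label{thm:img}
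Every maximal subgroup of the iterated monodromy group of $z^2+\mathrm{i}$ is of finite index.
\end{theorem}

The outcome is sensitive to the recursion. Replacing $c=(b,1)$ by $c=(1,b)$ gives the Grigorchuk--Erschler group, which has infinitely many maximal subgroups of infinite index~\cite{FG}. Francoeur and Garrido showed that it has only countably many. Our last result says that countability is a general phenomenon.

\begin{theorem}\label{thm:countable}
Let $G$ be a finitely generated branch group of bounded finite-state automorphisms of a regular rooted tree, and suppose that for some prime~$p$ all the quotients $G/\St_G(n)$ are $p$-groups. Then $G$ has only countably many maximal subgroups.
\end{theorem}

The hypothesis on the quotients always holds on the binary tree, so the theorem covers, for instance, the group studied in~\cite{RT26}.

Our starting point is the strategy of Francoeur and Thillaisundaram~\cite{FT}, which builds on that of Pervova. Given a prodense subgroup, they choose elements of minimal length among all its projections. Taking sections cannot increase the total length, so a minimal element suffers no cancellation, and this restricts its shape. We apply the same descent to a whole finitely generated subgroup, represented by a labelled graph in the manner of Stallings~\cite{Sta}. Cancellation then becomes folding. Once no further folding occurs, the cycle rank of the graph obeys a recursion that leaves very few possibilities. Lifting graphs through a wreath recursion is a familiar operation in the theory of iterated monodromy groups; compare~\cite{Nek14}.

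\smallskip

\noindent\textit{Organisation}. Section~2 collects the background on groups acting on rooted trees. In Section~3 we record the basic properties of $\cH$ and $\cI$ and introduce the graphs that replace words. Section~4 reduces our problem to one about prodense subgroups. Theorems~\ref{thm:hanoi} and~\ref{thm:projections} are proved in Section~5, Theorem~\ref{thm:img} in Section~6, and Theorem~\ref{thm:countable} in Section~7.

\smallskip

\noindent\textit{Notation.} Groups act on the right, and $g^h=h^{-1}gh$. The empty word in the generators of a group is written~$1$.

\section{Preliminaries}

We fix our terminology here. The standard references are~\cite{BGS,Nek05}.

\subsection{The regular rooted tree and its automorphisms}
Let $X=\{0,\ldots,d-1\}$ with $d\ge2$. The vertices of the $d$-regular rooted tree~$T$ are the words over~$X$, and $X^n$ is its $n$th \emph{level}. The \emph{section} $g|_v$ of $g\in\Aut T$ at a vertex~$v$ is the automorphism given by $(vu)^g=v^gu^{g|_v}$. Sections satisfy
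\begin{equation}\label{eq:sections}
(gh)|_v=g|_v\,h|_{v^g}.
\end{equation}
We write $g=(g|_0,\ldots,g|_{d-1})\sigma$, where $\sigma$ is the permutation of~$X$ induced by~$g$.

An automorphism is \emph{finite-state} if it has finitely many distinct sections. It is \emph{bounded} if the number of vertices $v\in X^n$ at which its section is non-trivial is bounded independently of~$n$.

\subsection{Subgroups of \texorpdfstring{$\Aut T$}{Aut T}}
Let $K\le\Aut T$. We denote by $\St_K(n)$ the pointwise stabiliser of $X^n$ in~$K$. The \emph{projection} of $K$ at a vertex $v$ is the group
\[
K_v=\{g|_v\mid g\in K,\ v^g=v\}.
\]
We have $(K_u)_v=K_{uv}$, and projections of finitely generated groups are finitely generated. By~\eqref{eq:sections},
\begin{equation}\label{eq:conj}
(K^g)_{v^g}=(K_v)^{g|_v}\qquad\text{for all } g\in\Aut T.
\end{equation}

A group $G\le\Aut T$ is \emph{self-similar} if it contains all sections of its elements, and a self-similar group is \emph{fractal} if $G_v=G$ for all~$v$. If $G$ is self-similar and $K\le G$, then \eqref{eq:conj} shows that the projections of $K$ at vertices in the same $K$-orbit are conjugate in~$G$. It also shows that conjugate subgroups of~$G$ have the same projections on each level, up to conjugacy in~$G$. We will use both facts without further comment.

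The group $G$ is \emph{spherically transitive} if it is transitive on every level. Let $\Rist_G(n)$ be generated by those elements of $\St_G(n)$ that have a non-trivial section at only one vertex of level~$n$. A spherically transitive group~$G$ is a \emph{branch group} if $\Rist_G(n)$ has finite index in~$G$ for every~$n$.

\section{The groups \texorpdfstring{$\cH$ and $\cI$}{H and I}}

Both groups are self-similar and generated by three involutions. Both are branch groups; see~\cite{GS07,BSZ} for~$\cH$ and \cite{GSS,Radi} for~$\cI$. They are also fractal. Indeed, they are transitive on the first level, the elements $a_0$, $a_2a_1a_2$, $a_1a_2a_1$ fix the vertex~$0$ with sections $a_0,a_1,a_2$, and the elements $b$, $c$, $aba$ fix it with sections $a,b,c$.

For a word $U$ in the generators and $x\in X$, we let $U|_x$ be the word obtained by applying~\eqref{eq:sections} letter by letter and omitting trivial sections.

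\subsection{The Hanoi towers group}

\begin{lemma}\label{lem:epsH}
There is a homomorphism $\epsilon\colon\cH\to\F_2^3$ that sends $a_0,a_1,a_2$ to the standard basis. For $K\le\cH$ and $n\ge0$, the subspace $\epsilon(K)$ lies in the span of the subspaces $\epsilon(K_v)$ with $v\in X^n$.
\end{lemma}

\begin{proof}
Each letter of a word $U$ reappears in exactly one of $U|_0$, $U|_1$, $U|_2$, and two consecutive distinct letters reappear in different ones. Suppose that $U$ represents the identity. We show by induction on the length that each generator occurs in~$U$ an even number of times. We may assume that $U$ is non-empty and has no two equal consecutive letters. Then $U$ has length at least~$2$, so the three words $U|_x$ are shorter than~$U$. They represent the identity, and the claim follows. Thus $\epsilon$ is well defined.

The same observation gives $\epsilon(g)=\sum_{v\in X^n}\epsilon(g|_v)$. If $g\in K$ has a cycle of length~$m$ through $v\in X^n$, then this cycle contributes $\epsilon(g^m|_v)\in\epsilon(K_v)$ to the sum.
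\end{proof}

\subsection{The iterated monodromy group}
For $g\in\cI$, let $\epsilon_n(g)\in\F_2$ be the parity of the number of $v\in X^n$ for which $g|_v$ swaps the two letters. Then $\epsilon=(\epsilon_0,\epsilon_1,\epsilon_2)$ is a homomorphism $\cI\to\F_2^3$. It sends $a,b,c$ to the standard basis and vanishes on $\St_\cI(3)$. We call $K\le\cI$ \emph{dense} if $\epsilon(K)=\F_2^3$.

\begin{lemma}\label{lem:dense}
A dense subgroup of $\cI$ is spherically transitive, and all its projections are dense.
\end{lemma}

\begin{proof}
For $n\ge3$ the quotient $\cI/\St_\cI(n)$ is a finite $2$-group on three generators, so $\epsilon$ identifies its Frattini quotient with $\F_2^3$. Hence a dense subgroup $K$ satisfies $K\St_\cI(n)=\cI$ for all~$n$, and so it is spherically transitive. Taking $n=|v|+3$ gives $\epsilon(K_v)=\epsilon(\cI_v)=\F_2^3$.
\end{proof}

\subsection{Diagrams}
Let $G$ be $\cH$ or $\cI$, and let $S$ be its set of three generators. All sections of elements of $S$ lie in $S\cup\{1\}$. Since $t^2=1$, we have $t|_{x^t}=t|_x$ for $t\in S$ and $x\in X$.

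A \emph{diagram} $\Gamma$ consists of finitely many vertices and finitely many \emph{darts}. Each dart~$e$ is attached to a vertex, carries a label from~$S$, and has an opposite dart $\bar e$ with the same label, where $\bar{\bar e}=e$. A pair $\{e,\bar e\}$ with $e\neq\bar e$ is an \emph{edge}, and a dart with $e=\bar e$ is a \emph{half-edge}. A walk that crosses $e$ moves from the vertex of $e$ to the vertex of~$\bar e$ and reads the label of~$e$. We require diagrams to be connected.

The elements of $G$ spelled by the closed walks at a vertex $s$ form a subgroup $\pi(\Gamma,s)$. Its conjugacy class does not depend on~$s$, and we refer to any of its conjugates as \emph{the group of}~$\Gamma$. Every finitely generated subgroup is the group of a diagram, for instance of a bouquet of circles that spell its generators.

If $\Gamma$ has $V$ vertices, $E$ edges and $\ell$ half-edges, we define its \emph{cycle rank} and its \emph{rank} by
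\[
\rho(\Gamma)=E-V+1,\qquad r(\Gamma)=\rho(\Gamma)+\ell.
\]
Choosing a spanning tree, we see that the group of $\Gamma$ is generated by $r(\Gamma)$ elements: one for each edge outside the tree, and a conjugate of the label of each half-edge.

A diagram is \emph{folded} if the darts at any one vertex have distinct labels. Suppose instead that $e\ne e'$ are darts with the same vertex and the same label~$t$. We may then \emph{fold} them by identifying $e$ with~$e'$, identifying $\bar e$ with $\bar e'$, and identifying the vertices of $\bar e$ and~$\bar e'$. These two vertices were joined by a walk spelling $tt$, so the group does not change. A fold lowers the number of darts labelled~$t$, leaves the darts with other labels as they are, and takes half-edges to half-edges. So every diagram can be turned into a folded one with the same group.

A folded diagram is \emph{complete} if there are three darts at each vertex. In that case the free product of three groups of order~$2$ acts transitively on the $V$ vertices, and the group of the diagram is the image in~$G$ of a point stabiliser. Hence it has index at most~$V$ in~$G$.

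The \emph{lift} $\Gamma\times X$ of a diagram $\Gamma$ has vertices $(s,x)$ and darts $(e,x)$, where $x\in X$. If $e$ is attached to $s$ and labelled~$t$, then $(e,x)$ is attached to $(s,x)$, is labelled $t|_x\in S\cup\{1\}$, and has opposite $(\bar e,x^t)$. We call $x$ the \emph{position} of $(s,x)$ and of $(e,x)$. Now identify the two endpoints of every edge of $\Gamma\times X$ labelled~$1$, and delete all darts labelled~$1$. The connected components of the result are diagrams, which we call the \emph{children} of~$\Gamma$.

\begin{lemma}\label{lem:children}
Let $K=\pi(\Gamma,s)$. Then $\Gamma\times X$ is connected if and only if $K$ is transitive on~$X$. For $x\in X$, the projection $K_x$ is the group of the child that contains the image of $(s,x)$.
\end{lemma}

\begin{proof}
A walk in $\Gamma$ from $s$ to $s'$ that spells $g$ has a unique lift starting at $(s,x)$. This lift ends at $(s',x^g)$ and spells $g|_x$, by~\eqref{eq:sections}. Both statements follow, since collapsing the darts labelled~$1$ does not change the set of elements spelled by closed walks.
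\end{proof}

\section{Prodense subgroups}

A subgroup $K\le G$ is \emph{prodense} if $KN=G$ for all non-trivial normal subgroups $N$ of~$G$. Proper quotients of branch groups are virtually abelian, so the results of Francoeur apply in the following form.

\begin{proposition}[{\cite[Props.~2.21 and 2.22, Lem.~3.1 and Thm.~3.3]{Fra}}]\label{pro:francoeur}
Let $G$ be a finitely generated branch group.
\begin{enumerate}
\item[(i)] Every maximal subgroup of infinite index in $G$ is prodense.
\item[(ii)] If $K\le G$ is prodense and $v$ is a vertex, then $K_v$ is prodense in~$G_v$. If moreover $K_v=G_v$, then $K=G$.
\end{enumerate}
\end{proposition}

To prove Theorems~\ref{thm:hanoi} and~\ref{thm:img}, it is therefore enough to show that each prodense subgroup of $\cH$ or of $\cI$ has the whole group as one of its projections.

We note three consequences of the definition, for a prodense subgroup~$K$ of either group. It is spherically transitive, because the level stabilisers are non-trivial normal subgroups. It satisfies $\epsilon(K)=\F_2^3$, because $\ker\epsilon\neq1$. Finally, if $K$ has finite index then it is the whole group, because it contains a non-trivial normal subgroup.

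\section{Obtaining finite index}

In this section all diagrams are labelled by the generators of~$\cH$, and $w=a_0a_1a_2$. A dart $e$ labelled $a_j$ has exactly one lift with a non-trivial label, namely $(e,j)$, and this lift is again labelled~$a_j$. Consequently
\begin{equation}\label{eq:conservation}
\text{the children of $\Gamma$ have, in total, as many darts as $\Gamma$.}
\end{equation}

We say that a subgroup of $\cH$ is \emph{of type}~(a) if it is conjugate to some $\langle a_j\rangle$ or to some $\langle w^m\rangle$ with $m\ge0$. The projections of such a subgroup are again of type~(a). This is clear for $\langle a_j\rangle$. For $\langle w^m\rangle$ it holds because $w=(a_0a_2,1,a_1)(0\;2)$ and $w^2|_0=a_0a_2a_1$ is conjugate to~$w^{-1}$.

\begin{lemma}\label{lem:intransitive}
Let $\Gamma$ be a folded diagram such that $\Gamma\times X$ is disconnected and exactly one child of~$\Gamma$ has darts. Then the group of $\Gamma$ is of type~{\rm(a)}.
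\end{lemma}

\begin{proof}
The lift is a disconnected covering of~$\Gamma$ with three sheets. So one of its components has exactly one vertex $(s,x(s))$ above each vertex $s$ of~$\Gamma$. By hypothesis this component contains either all or none of the darts with a non-trivial label.

In the first case every dart at $s$ is labelled $a_{x(s)}$. As $\Gamma$ is folded and connected, it is a single edge with distinct endpoints or a single half-edge. Its group is trivial or $\langle a_j\rangle$.

In the second case no dart at $s$ is labelled $a_{x(s)}$, so each vertex has at most two darts. If a dart labelled $a_j$ leads from $s$ to~$s'$, then $j$, $x(s)$ and $x(s')$ are distinct. Thus there are no half-edges, and $\Gamma$ is a path or a cycle. A path has trivial group. On a cycle, the edges before and after an edge from $s$ to $s'$ are labelled $a_{x(s')}$ and $a_{x(s)}$ respectively. Hence any three consecutive labels are distinct, and the cycle spells a conjugate of a power of~$w$.
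\end{proof}

The next lemma is the heart of the proof. It amounts to Euler's formula for a thickening of~$\Gamma$, but we give a direct argument.

\begin{lemma}\label{lem:rank}
Let $\Gamma$ be a folded diagram such that $\Gamma\times X$ is connected, and let $\Delta$ be its only child. Then
\[
r(\Delta)\ge 2r(\Gamma)-3,
\]
and equality implies that $\Gamma$ is complete.
\end{lemma}

\begin{proof}
Let $\Gamma$ have $V$ vertices, $E$ edges and $\ell$ half-edges, and put $\rho=\rho(\Gamma)$. An edge lifts to three edges. A half-edge labelled $a_j$ lifts to a half-edge labelled~$a_j$ and an edge labelled~$1$. So $\Gamma\times X$ has $\ell$ half-edges and cycle rank
\[
(3E+\ell)-3V+1=3\rho+\ell-2.
\]

Let $\Lambda$ be the graph formed by all vertices of $\Gamma\times X$ and the edges labelled~$1$. At $(s,x)$ these edges come from the darts at $s$ whose label is not~$a_x$, and there are at most two such darts. Hence each component of $\Lambda$ is a path or a cycle. Let $f$ be the number of cycles. Collapsing $\Lambda$ lowers the cycle rank by~$f$, so
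\begin{equation}\label{eq:rank}
r(\Delta)=3\rho+2\ell-2-f.
\end{equation}
It now suffices to prove that $f\le\rho+1$, and that $f\le\rho$ unless $\Gamma$ is complete.

Each cycle of $\Lambda$ projects to a closed walk in~$\Gamma$. Counting modulo~$2$ how often this walk crosses each edge, we obtain an element of the cycle space of $\Gamma$ over~$\F_2$, which has dimension~$\rho$. Let $\Sigma$ be a non-empty set of cycles of $\Lambda$ whose images sum to zero. Every edge of~$\Gamma$ has exactly two lifts in~$\Lambda$, so either both or neither of them lie on cycles from~$\Sigma$.

Suppose that $(s,x)$ lies on a cycle from~$\Sigma$. Let $y\neq x$, and let $j$ be the third letter of~$X$. The cycle uses two darts at $(s,x)$, so there is a dart $e$ at $s$ labelled~$a_j$, and $(e,x)$ lies on the cycle. If $e$ belongs to an edge, then the other lift of that edge in~$\Lambda$, which contains $(e,y)$, lies on a cycle from~$\Sigma$ as well. If $e$ is a half-edge, then $(e,x)$ leads to $(s,y)$. In both cases $(s,y)$ lies on a cycle from~$\Sigma$.

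Thus all three vertices above $s$ lie on cycles from~$\Sigma$. It follows that $s$ has three darts, and that every neighbour of~$s$ has a lift on a cycle from~$\Sigma$. As $\Gamma$ is connected, it is complete and $\Sigma$ consists of all the cycles of~$\Lambda$.

So the images of the $f$ cycles satisfy at most one non-trivial linear relation, and none unless $\Gamma$ is complete. This gives the required bounds on~$f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:projections}]
We may assume that $K\ne1$. Let $\mathcal D_0$ consist of a folded diagram whose group is~$K$. Given the finite family $\mathcal D_n$, form $\mathcal D_{n+1}$ by taking all children of its members, discarding those without darts, and folding the others. By Lemma~\ref{lem:children} and induction, each $K_v$ with $|v|=n$ is trivial or is the group of a member of~$\mathcal D_n$.

By~\eqref{eq:conservation}, the total number of darts in $\mathcal D_n$ does not increase with~$n$, and it drops whenever a fold is needed. So from some level on it is constant and all children are already folded. The number of members of $\mathcal D_n$ does not decrease, and it is bounded by the number of darts. Hence there is an $n_0$ such that, for $n\ge n_0$, each member of $\mathcal D_n$ has exactly one child with darts, and this child is folded.

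The families $\mathcal D_n$ with $n\ge n_0$ therefore split into finitely many sequences $\Gamma_{n_0},\Gamma_{n_0+1},\ldots$, in each of which every term is a child of the previous one. It suffices to show that, along one such sequence, the groups eventually satisfy (a), (b) or~(c).

If some $\Gamma_n\times X$ is disconnected, then the group of $\Gamma_n$ is of type~(a) by Lemma~\ref{lem:intransitive}, and so are all later groups.

Suppose that every $\Gamma_n\times X$ is connected. Then all projections of the group of $\Gamma_n$ are transitive on~$X$, so this group is spherically transitive. If $r(\Gamma_n)\le2$ for all~$n$, we are in case~(b). Otherwise $r(\Gamma_n)\ge3$ for some~$n$, and by Lemma~\ref{lem:rank} the rank does not decrease from then on. The rank is at most the number of darts, so it is eventually constant. Lemma~\ref{lem:rank} then shows that, for large~$n$, we have $r(\Gamma_n)=3$ and $\Gamma_n$ is complete. A complete diagram has $3V=2E+\ell$, and so its rank is $1+(V+\ell)/2$. Hence $V\le4$, and we are in case~(c).
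\end{proof}

\begin{remark}
The bound in (c) is attained. Let $u_0,u_1,u_2$ be the non-zero vectors in~$\F_2^2$, and let $\Gamma$ have vertex set $\F_2^2$, with an edge labelled $a_j$ between $s$ and $s+u_j$ for all $s$ and~$j$. The group of $\Gamma$ is the kernel of the homomorphism $a_j\mapsto u_j$, which has index~$4$. The map $(s,x)\mapsto s+u_x$ identifies the only child of $\Gamma$ with~$\Gamma$, so this kernel equals all its projections.
\end{remark}

A prodense subgroup need not be finitely generated. The following lemma lets us pass to a suitable subgroup that is.

\begin{lemma}\label{lem:transitive}
If $K\le\cH$ is prodense, then some projection of $K$ contains a finitely generated spherically transitive subgroup.
\end{lemma}

\begin{proof}
Choose a finitely generated $L\le K$ with $\epsilon(L)=\F_2^3$, and a level $n$ on which the conclusion of Theorem~\ref{thm:projections} holds for~$L$. We are done unless every $L_v$ with $|v|=n$ is of type~(a), so assume this. By Lemma~\ref{lem:epsH} the subspaces $\epsilon(L_v)$ span~$\F_2^3$, whereas the conjugates of powers of~$w$ contribute only one dimension. Hence there are $j\ne k$ such that conjugates of both $a_j$ and $a_k$ occur in the groups~$L_v$. The projections of $K$ on level $n$ are all conjugate. So, for a fixed $v\in X^n$, the group $K_v$ contains a conjugate $g$ of $a_j$ and a conjugate $h$ of~$a_k$.

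Let $D=\langle g,h\rangle$, and consider any level~$m$. The generator $a_j$ fixes exactly one vertex of this level, namely $j\cdots j$, and its section there is~$a_j$. Thus $g$ fixes exactly one vertex $u\in X^m$, and $g|_u$ is conjugate to~$a_j$. The analogous statement holds for~$h$.

The involution $g$ has exactly one fixed point in the $D$-orbit of~$u$, so this orbit has odd size. Therefore it also contains the fixed vertex of~$h$. It follows that $D_u$ contains conjugates of both $a_j$ and~$a_k$. Then $\epsilon(D_u)$ is not cyclic, so $D_u$ is not of type~(a). For large $m$, Theorem~\ref{thm:projections} shows that the finitely generated group $D_u\le K_{vu}$ is spherically transitive.
\end{proof}

\begin{theorem}\label{thm:Hprodense}
The group $\cH$ has no proper prodense subgroups.
\end{theorem}

\begin{proof}
Let $K$ be prodense. By Proposition~\ref{pro:francoeur}(ii) we may replace $K$ by any of its projections. So by Lemma~\ref{lem:transitive} we may assume that $K$ contains a finitely generated spherically transitive subgroup~$L$. Adding three generators, we may also assume that $\epsilon(L)=\F_2^3$.

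The projections of $L$ on a given level are conjugate, so they have the same image under~$\epsilon$. By Lemma~\ref{lem:epsH} this image is~$\F_2^3$. Thus no projection of $L$ is generated by two elements, and Theorem~\ref{thm:projections} gives a vertex $v$ such that $L_v$ has finite index in~$\cH$. Now $K_v$ is prodense and of finite index, so $K_v=\cH$. Hence $K=\cH$ by Proposition~\ref{pro:francoeur}(ii).
\end{proof}

Together with Proposition~\ref{pro:francoeur}(i), this proves Theorem~\ref{thm:hanoi}. Since $\cH$ is fractal, at every vertex some element has section~$a_0$, and so induces a transposition on the three children. Thus $\cH$ has the property asked for in~\cite{GP}.

\section{Obtaining \texorpdfstring{$a$, $b$ and $c$}{a, b and c}}

We turn to the group~$\cI$. We call the letters $b$ and~$c$, and the darts and edges that carry them, \emph{heavy}. The letter $a$ changes the position and has trivial sections. The heavy letters preserve the position, and each has exactly one heavy section: $b$ gives $c$ at position~$1$, and $c$ gives $b$ at position~$0$. We first find conjugates of the generators in a projection, and then remove the conjugating elements.

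\begin{lemma}\label{lem:conjugates}
If $K\le\cI$ is dense, then some projection of $K$ contains conjugates of $a$, $b$ and~$c$.
\end{lemma}

\begin{proof}
We may assume that $K$ is finitely generated. Let $\Gamma_0$ be a folded diagram whose group is~$K$. By Lemmata~\ref{lem:dense} and~\ref{lem:children}, we can define $\Gamma_{n+1}$ by folding the only child of~$\Gamma_n$. The group of $\Gamma_n$ is then a projection of $K$ on level~$n$, and it is dense.

The child of $\Gamma_n$ has as many heavy darts as~$\Gamma_n$. After discarding finitely many terms, we may therefore assume that the number of heavy darts is constant, so that only darts labelled $a$ are ever folded. This has the following consequence:
\begin{equation}\label{eq:forbidden}
\text{no $\Gamma_n$ has an edge labelled $c$ with darts labelled $b$ at both endpoints.}
\end{equation}
Indeed, the endpoints $s$ and $s'$ of such an edge would be distinct. The vertices $(s,1)$ and $(s',1)$ would be identified in the child, and each would carry a dart labelled~$c$. These two darts would have to be folded.

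Put $\rho_n=\rho(\Gamma_n)$, and let $\ell_n$ be the number of half-edges of $\Gamma_n$ labelled~$a$. Each of these lifts to one edge, while a heavy half-edge lifts to two half-edges. So the connected graph $\Gamma_n\times X$ has cycle rank $2\rho_n+\ell_n-1$. In particular $\rho_n+\ell_n\ge1$.

We claim that the edges of $\Gamma_n\times X$ labelled $1$ or $a$ form a forest. At position~$0$ such edges lie above darts labelled $a$ or~$b$, and at position~$1$ they lie above darts labelled $a$ or~$c$. A cycle made of them would thus project to a closed walk in $\Gamma_n$ that spells a power of $abac$ and uses no heavy half-edges. The other lift of this walk reads $b$ at position~$1$ and $c$ at position~$0$. It would give a closed walk along edges of $\Gamma_{n+1}$ that spells a power of~$cb$, contrary to~\eqref{eq:forbidden}. This proves the claim.

Contract this forest and ignore all half-edges. We get the same graph as by contracting the edges labelled $a$ in~$\Gamma_{n+1}$ and ignoring all half-edges, because folding darts labelled~$a$ only identifies vertices that are already connected by such edges. The edges labelled $a$ in the folded diagram $\Gamma_{n+1}$ also form a forest. Hence
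\[
\rho_{n+1}=2\rho_n+\ell_n-1\ge\rho_n .
\]
Moreover $\rho_{n+1}$ is at most the number of heavy edges, which is constant. So $\rho_n$ is eventually constant, and $\rho_n+\ell_n=1$ for all large~$n$.

Since the group of $\Gamma_n$ is dense, we have $r(\Gamma_n)\ge3$. So for large~$n$ the diagram $\Gamma_n$ has a heavy half-edge. A half-edge labelled $c$ yields one labelled $b$ in the next diagram, and a half-edge labelled $b$ yields one labelled~$a$. Hence there is a large $n$ with $\ell_n\ge1$, and then $\rho_n=0$. The group of this $\Gamma_n$ is generated by conjugates of the labels of its half-edges. By density, all three labels occur.
\end{proof}

\begin{proposition}\label{pro:full}
If $K\le\cI$ is dense, then $K_v=\cI$ for some vertex~$v$.
\end{proposition}

\begin{proof}
For a word $U$ in $a,b,c$, let $\|U\|$ be the number of its heavy letters, and let $U^{-1}$ be the reversed word. We have $\|U|_0\|+\|U|_1\|=\|U\|$. Call a triple of words $(A,B,C)$ \emph{admissible} if
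\[
L=\langle AaA^{-1},\,BbB^{-1},\,CcC^{-1}\rangle
\]
is conjugate in $\cI$ to a subgroup of some projection of~$K$. Admissible triples exist by Lemma~\ref{lem:conjugates}. Call such a triple \emph{minimal} if its \emph{weight} $\|A\|+\|B\|+\|C\|$ is as small as possible. We always delete subwords $aa$. In a minimal triple no word then has two equal consecutive letters, and $C$ does not end in~$c$.

It suffices to show that the minimal weight is~$0$. In that case $A,B,C\in\{1,a\}$, and so $L=\cI$.

Let $(A,B,C)$ be minimal. Let $x\in X$ be the letter with $x^C=0$, and let $y$ be the other letter. The element $AaA^{-1}$ swaps $x$ and~$y$, and its section at~$x$ is represented by the word
\[
W=A|_x\,(A|_y)^{-1}.
\]
Take the sections at $x$ of $CcC^{-1}$, of $BbB^{-1}$, and of the conjugate of $BbB^{-1}$ by $AaA^{-1}$. This shows that $L_x$ contains
\[
C|_x\,b\,(C|_x)^{-1},\qquad B|_x\,b|_{x^B}\,(B|_x)^{-1},\qquad (WB|_y)\,b|_{y^B}\,(WB|_y)^{-1}.
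\]
As $b|_0=a$ and $b|_1=c$, we obtain an admissible triple, the \emph{successor} of $(A,B,C)$:
\begin{equation}\label{eq:successor}
(A',B',C')=
\begin{cases}
(B|_x,\ C|_x,\ WB|_y) & \text{if } x^B=0,\\
(WB|_y,\ C|_x,\ B|_x) & \text{if } x^B=1.
\end{cases}
\end{equation}
Its weight is that of $(A,B,C)$ minus $\|C|_y\|$. Hence $\|C|_y\|=0$, and the successor is minimal too.

\smallskip

\noindent\emph{Step 1: in a minimal triple, $B$ does not end in $bc$.} Let $u$ be the letter with $u^B=1$. In both cases of~\eqref{eq:successor}, the word $C'$ ends with $B|_u$. If $B$ ended in~$bc$, then $B|_u$ would end in~$c$. So would $C'$, contradicting the minimality of the successor.

\smallskip

\noindent\emph{Step 2: in a minimal triple, $C\in\{1,a,ba,aba\}$, and $B'\in\{1,c\}$.} Since $\|C|_y\|=0$, when we read $C$ starting at position~$x$, every $b$ is read at position~$1$ and every $c$ at position~$0$. The reading finishes at position~$0$, and $C$ does not end in~$c$. Working backwards, we find that $C$ is a suffix of a power of $caba$. Therefore $B'=C|_x$ is the suffix of length $\|C\|$ of a power of~$bc$. Step~1, applied to the successor, gives $\|C\|\le1$, and the claim follows.

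\smallskip

Call a minimal triple \emph{special} if $B\in\{1,c\}$ and $C\in\{1,aba\}$.

\smallskip

\noindent\emph{Step 3: special triples exist.} By Step~2 there is a minimal triple with $B\in\{1,c\}$. If it is not special, then $C\in\{a,ba\}$, so $x=x^B=1$. Its successor has $C'=B|_1=1$ and $B'\in\{1,c\}$, and so is special.

\smallskip

\noindent\emph{Step 4: special triples have weight $0$.} For a special triple we have $x=x^B=0$ and $B|_1=1$, so
\[
(A',B',C')=\big(B|_0,\ C|_0,\ A|_0(A|_1)^{-1}\big).
\]
Here $\|A'\|=\|B\|$, $\|B'\|=\|C\|$ and $\|C'\|=\|A\|$. By Step~2 we get $\|A\|\le1$. If $A$ had exactly one heavy letter, then $C'$ would be $ac$ or $ca$ when this letter is~$b$, and $C'$ would be $b$ when it is~$c$. Step~2 excludes all three words. Hence $\|A\|=0$ and $C'=1$, and the successor is again special.

So every special triple has $\|A\|=0$. Applying this to the successor, we see that every special triple has $\|B\|=0$. Applying that to the successor in turn, we get $\|C\|=0$.
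\end{proof}

\begin{theorem}\label{thm:Iprodense}
The group $\cI$ has no proper prodense subgroups.
\end{theorem}

\begin{proof}
A prodense subgroup $K$ is dense, so $K_v=\cI$ for some $v$ by Proposition~\ref{pro:full}. Then $K=\cI$ by Proposition~\ref{pro:francoeur}(ii).
\end{proof}

Theorem~\ref{thm:img} now follows from Proposition~\ref{pro:francoeur}(i).

\section{Counting maximal subgroups}

In Sections~5 and~6 the number of darts stayed bounded on all levels. A weaker form of this holds for any group of bounded automorphisms, and it is enough to count the maximal subgroups.

Let $G$ be a finitely generated group of bounded finite-state automorphisms. The sections of its generators generate a finitely generated self-similar group of bounded automorphisms. Such a group is contracting, by a theorem of Bondarenko and Nekrashevych~\cite{BN}; see also \cite[Sec.~3.9]{Nek05}. This means that there is a finite set $\mathcal N\subseteq\Aut T$ such that, for each $g\in G$, we have $g|_v\in\mathcal N$ for all sufficiently long~$v$.

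For $L\le G$, let $\widetilde L$ be the set of those $g\in G$ for which there is an $n$ with the following property: for each $v\in X^n$, some $h\in L$ satisfies $v^h=v^g$ and $h|_v=g|_v$. If $n$ has this property, then so does every larger integer. Hence $\widetilde L$ is a subgroup of~$G$ containing~$L$. It is the intersection of $G$ with the topological full group of the action of $L$ on the boundary of the tree.

\begin{lemma}\label{lem:chain}
Suppose that $M\le G$ contains a finitely generated spherically transitive subgroup. Then $M\le\widetilde L$ for some finitely generated $L\le M$.
\end{lemma}

\begin{proof}
Let $L_0\le M$ be spherically transitive, with finite generating set~$Y$. There is a constant $\lambda$ such that, for every~$n$, at most $\lambda$ pairs $(g,v)\in Y\times X^n$ have $g|_v\ne1$. Call $u,v\in X^n$ equivalent if some $g\in L_0$ satisfies $u^g=v$ and $g|_u=1$, and write $[v]$ for the class of~$v$. The Schreier graph of $L_0$ on $X^n$ is connected, and all but at most $\lambda$ of its edges join equivalent vertices. So there are at most $\lambda+1$ classes on each level.

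For $L_0\le L\le G$, set
\[
\Theta_n(L)=\big\{\,([v],\,h|_v,\,[v^h])\;\big|\; h\in L,\ v\in X^n,\ h|_v\in\mathcal N\,\big\}.
\]
This set has at most $\mu=(\lambda+1)^2|\mathcal N|$ elements. Suppose that $g\in G$, that $v\in X^n$, and that $([v],g|_v,[v^g])\in\Theta_n(L)$. Take an element of $L$ that realises this triple, and multiply it on both sides by suitable elements of~$L_0$. We obtain $h\in L$ with $v^h=v^g$ and $h|_v=g|_v$. Consequently, if $g\notin\widetilde L$, then $\Theta_n(L)$ is a proper subset of $\Theta_n(\langle L,g\rangle)$ for all large~$n$.

If the lemma failed, we could choose elements $g_k\in M\setminus\widetilde{L_k}$ and define $L_{k+1}=\langle L_k,g_k\rangle$ for $0\le k\le\mu$. For large $n$, the sets $\Theta_n(L_0),\ldots,\Theta_n(L_{\mu+1})$ would increase strictly. This is impossible, as each has at most $\mu$ elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:countable}]
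A finitely generated group has only countably many subgroups of finite index, and only countably many finitely generated subgroups. So it is enough to show that every maximal subgroup $M$ of infinite index has the form $\widetilde L$ with $L$ finitely generated.

By Proposition~\ref{pro:francoeur}(i), the subgroup $M$ is prodense. The closure $\overline G$ of $G$ in $\Aut T$ is a topologically finitely generated pro-$p$ group, so its Frattini subgroup $\Phi$ is open. As $G\cap\Phi$ is a non-trivial normal subgroup of~$G$, some finitely generated subgroup of~$M$ maps onto $\overline G/\Phi$. This subgroup has closure~$\overline G$, and hence is spherically transitive. Lemma~\ref{lem:chain} now gives a finitely generated $L\le M$ with $M\le\widetilde L$.

Suppose that $\widetilde L=G$. Then one integer $n$ serves in the definition of $\widetilde L$ for all members of a finite generating set of~$G$ and their inverses. By~\eqref{eq:sections} it serves for all elements of~$G$. Thus $L_v=G_v$ for $v\in X^n$, and so $M_v=G_v$. This contradicts Proposition~\ref{pro:francoeur}(ii). Hence $\widetilde L$ is a proper subgroup, and $M=\widetilde L$ by maximality.
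\end{proof}

\end{document}
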